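\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Corint}[Thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\rg}{{\rm C}^\ast_r}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\title[Subalgebras as decreasing intersections]{\Cs-subalgebras as decreasing intersections of isomorphs of the ambient algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every \Cs-subalgebra of a separable simple non-elementary \Cs-algebra $D$ is isomorphic to the intersection of a decreasing sequence of isomorphs of $D$. The isomorphs can be taken to be ranges of approximately inner endomorphisms, and in this form the property characterizes prime antiliminal algebras. We also show that any strictly decreasing sequence of Cuntz algebras $\Ot$ can be twisted, without changing the isomorphism class of any finite segment, so that its intersection becomes any given unital separable exact \Cs-algebra. When $D$ is $\JS$-stable, the powers of one endomorphism suffice. As a further consequence, every unital separable exact \Cs-algebra is the intersection of two index two subalgebras of $\Ot$, both isomorphic to $\Ot$.
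\end{abstract}
\maketitle

\section{Introduction}
The separable exact \Cs-algebras are precisely those which embed into the Cuntz algebra $\Ot$ \cite{KP}. Suzuki \cite{Suz1} asked how small such an ambient algebra can be, and gave an answer for group algebras. For a countable exact group $\Gamma$, his Theorem A provides a \Cs-algebra between $\rg(\Gamma)$ and $L(\Gamma)\cap{\rm C}^\ast_u(\Gamma)$ which is a decreasing intersection of isomorphs of $\Ot$. It is also a decreasing intersection of nuclear \Cs-algebras with compatible multiplicative conditional expectations. When $\Gamma$ has the approximation property, this algebra is $\rg(\Gamma)$ itself. The construction rests on amenable actions and on $\Ot$-absorption.

In this paper we ask which features of the two algebras are responsible for this phenomenon. It turns out that nothing is needed from the smaller algebra, and we determine what is needed from the larger one. Here and below, when the ambient algebra is unital, its \Cs-subalgebras and the embeddings into it are understood to be unital.

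\begin{Thmint}\label{Thmint:Main}
Let $D$ be a separable \Cs-algebra of dimension at least two. Then the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item $D$ is prime and antiliminal.
\item For every \Cs-subalgebra $A$ of $D$, there are approximately inner endomorphisms $\sigma_n$ of $D$ such that $\sigma_1(D)\supset\sigma_2(D)\supset\cdots$, the restrictions $\sigma_n|_A$ converge pointwise to an embedding $\iota\colon A\to D$, and
\[\bigcap_{n=1}^\infty\sigma_n(D)=\iota(A).\]
\end{enumerate}
In particular, when $D$ is simple and non-elementary, a \Cs-algebra is isomorphic to a decreasing intersection of isomorphs of $D$ if and only if it embeds into $D$.
\end{Thmint}

Neither nuclearity nor any regularity property is assumed. The theorem applies to $\Ot$, and equally to UHF-algebras, the Jiang--Su algebra $\JS$, Villadsen algebras, and the reduced free group \Cs-algebras. The passage from $A$ to $\iota(A)$ cannot be avoided, since $\Ot$ contains non-nuclear maximal \Cs-subalgebras \cite[Theorem B]{Suz3}. We record two consequences on the stably finite side.

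\begin{Corint}\label{Corint:AF}
\begin{enumerate}[\upshape (1)]
\item A \Cs-algebra is a decreasing intersection of AF-algebras if and only if it is AF-embeddable.
\item A countable group $\Gamma$ is amenable if and only if $\rg(\Gamma)$ is a decreasing intersection of isomorphs of the universal UHF-algebra.
\end{enumerate}
\end{Corint}

We next prescribe the inclusions as well as the terms. Let $(C_n)_{n=1}^\infty$ be a decreasing sequence of \Cs-algebras with a common unit. By a \emph{twist} of it we mean a sequence $(v_nC_nv_n^\ast)_{n=1}^\infty$, where $v_1=1$ and $v_{n+1}=v_nu_n$ for some unitary $u_n\in C_n$. A twist is again decreasing, and $\Ad v_n$ carries $C_1\supset\cdots\supset C_n$ onto its first $n$ terms. Thus twisting preserves indices, irreducibility, the existence of conditional expectations, and all other properties of finite segments.

\begin{Thmint}\label{Thmint:Twist}
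Let $C_1\supsetneq C_2\supsetneq\cdots$ be separable simple \Cs-algebras with a common unit. For a unital \Cs-algebra $A$, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item $A$ is isomorphic to the intersection of a twist of $(C_n)_{n=1}^\infty$.
\item There are embeddings $\kappa_n\colon A\to C_n$ such that, for every $n$, $\kappa_n$ and $\kappa_{n+1}$ are approximately unitarily equivalent as maps into $C_n$.
\end{enumerate}
In particular, when all $C_n$ are isomorphic to $\Ot$, the intersections of the twists are, up to isomorphism, exactly the unital separable exact \Cs-algebras.
\end{Thmint}

In \cite[Corollary B]{Suz2}, Suzuki refined his theorem by constructing particular sequences of irreducible finite index inclusions of isomorphs of $\Ot$ with badly behaved intersections. Theorem \ref{Thmint:Twist} shows that every strictly decreasing sequence of isomorphs of $\Ot$ can be used, and that every unital separable exact \Cs-algebra occurs.

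In the $\JS$-stable case, the whole sequence can be produced by one endomorphism.

\begin{Thmint}\label{Thmint:Z}
Let $D$ be a separable prime $\JS$-stable \Cs-algebra and let $A$ be a \Cs-subalgebra of $D$.
\begin{enumerate}[\upshape (1)]
\item There are an approximately inner endomorphism $\sigma$ of $D$ and an embedding $\iota\colon A\to D$, approximately unitarily equivalent to the inclusion, such that
\[\bigcap_{n=1}^\infty\sigma^n(D)=D^\sigma=\iota(A).\]
The sequence $(\sigma^n(D))_{n=1}^\infty$ admits compatible faithful conditional expectations.
\item Every countably infinite group has an outer action on $D$ whose fixed point algebra is isomorphic to $A$.
\end{enumerate}
\end{Thmint}

Statement (2) was known for $D=\Ot$ and the reduced group \Cs-algebras of groups with the approximation property \cite[Theorem A]{Suz2}, and for unital Kirchberg algebras $D$ and nuclear $A$ \cite[Theorem 1.1]{MS}. Statement (1) is false for general simple $D$; see Remark \ref{Rem:sharp}.

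For exact \Cs-algebras we obtain the following. It applies to $\rg(\Gamma)$ for every countable exact group $\Gamma$. Conditions (2) and (3) strengthen the two conclusions of \cite[Theorem A]{Suz1}, and condition (4) replaces the infinite sequence by two algebras.

\begin{Corint}\label{Corint:exact}
For a unital separable \Cs-algebra $A$, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item $A$ is exact.
\item $A\cong\bigcap_n\sigma^n(\Ot)$ for a unital endomorphism $\sigma$ of $\Ot$.
\item $A\cong\bigcap_n\theta^n(N)$, where $N$ is a unital separable nuclear \Cs-algebra with unital endomorphisms $\theta,\psi$ satisfying $\psi\circ\theta=\id$. $($The maps $\theta^n\circ\psi^n$ are then compatible multiplicative conditional expectations.$)$
\item $A\cong C_1\cap C_2$, where $C_1$ and $C_2$ are isomorphic to $\Ot$ and are the fixed point algebras of two outer $\mathbb{Z}/2$-actions on $\Ot$.
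\end{enumerate}
\end{Corint}

A related result is due to Fima, Oppelmayer, and Tao \cite[Theorem B]{FOT}. They characterize unital separable exact \Cs-algebras as Wijsman limits of nuclear ones. Their sequences lie in a full amalgamated free product and are not decreasing.

Our proofs separate an element from a subalgebra by a projection which almost commutes with the subalgebra. This idea belongs to the bicommutant theorems of Voiculescu \cite{Vo} and Farah \cite{Far}. The technique of moving vectors by almost central unitaries comes from Kishimoto--Ozawa--Sakai \cite{KOS}, and Kishimoto \cite{Kis2} used such unitaries to construct endomorphisms of nuclear \Cs-algebras. Tensor shifts were used to control fixed point algebras in \cite{Suz2}. We combine these ideas with a recursion in which the embedding of $A$ moves while the ambient algebra shrinks.

\subsection*{Organization of the paper}
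Section \ref{Sec:Pre} collects the known results we need. Theorem \ref{Thmint:Main} and Corollary \ref{Corint:AF} are proved in Section \ref{Sec:proof}. Theorems \ref{Thmint:Twist} and \ref{Thmint:Z} are proved in Sections \ref{Sec:twist} and \ref{Sec:Z}, using the lemmas of Section \ref{Sec:proof}. Section \ref{Sec:app} contains the proof of Corollary \ref{Corint:exact}.

\subsection*{Notation}
Tensor products of \Cs-algebras are minimal. We write $[x,y]=xy-yx$ and $\Ad u(x)=uxu^\ast$. The fixed point algebra of an endomorphism or an action $\sigma$ on $D$ is $D^\sigma$. The bounded and the compact operators on $H$ are denoted by $\mathbb{B}(H)$ and $\mathbb{K}(H)$. We put $\mathbb{N}_0=\{0,1,2,\ldots\}$ and denote the canonical basis of $\ell^2(\mathbb{N}_0)$ by $(\mathbf{e}_n)_n$. Inner products are linear in the first variable.

\section{Preliminaries}\label{Sec:Pre}
\subsection{Endomorphisms and conditional expectations}
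Two embeddings $\varphi,\psi\colon A\to D$ of a separable \Cs-algebra are \emph{approximately unitarily equivalent} if $\Ad u_n\circ\varphi\to\psi$ pointwise in norm for some unitary multipliers $u_n$ of $D$. An endomorphism is \emph{approximately inner} if it is approximately unitarily equivalent to the identity. Such endomorphisms are isometric, map each ideal into itself, and are closed under composition. Conditional expectations $E_n$ onto the terms of a decreasing sequence are \emph{compatible} if $E_n\circ E_m=E_n$ whenever $n\geq m$.

\subsection{Prime antiliminal \Cs-algebras}
A separable prime \Cs-algebra has a faithful irreducible representation \cite[Proposition 4.3.6]{Ped}. The image either contains all compact operators or contains no nonzero one, and the second case occurs exactly when the algebra is antiliminal. We will mostly work under the following assumption.
\begin{itemize}
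\item[$(\ast)$] $D\subset\mathbb{B}(H)$ is unital, separable, and irreducible, and $D\cap\mathbb{K}(H)=0$.
\end{itemize}
A separable prime antiliminal \Cs-algebra can be represented so as to satisfy $(\ast)$, after adjoining a unit if it has none. This covers the separable simple non-elementary \Cs-algebras.

\begin{Thm}[Voiculescu \cite{Vo}; see {\cite[Section 1.7]{BO}}]\label{Thm:Vo}
Assume $(\ast)$. Let $\rho$ be a faithful unital representation of $D$ on a separable Hilbert space $L$ whose image contains no nonzero compact operator. For any finite set $F\subset D$ and $\delta>0$, there is a unitary $U\colon L\to H$ such that $y-U\rho(y)U^\ast$ is compact for all $y\in D$ and has norm less than $\delta$ for $y\in F$.
\end{Thm}

\begin{Thm}[Akemann--Anderson--Pedersen \cite{AAP}; see {\cite[Theorem 1.4.10]{BO}}]\label{Thm:AAP}
Let $\varphi$ be a pure state on a separable \Cs-algebra $C$. Then there are positive elements $e_n\in C$ of norm one such that $\|e_nye_n-\varphi(y)e_n^2\|\to0$ for all $y\in C$.
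\end{Thm}

\subsection{The algebras $\Ot$ and $\JS$}
\begin{Thm}[Kirchberg--Phillips {\cite[Theorems 1.13, 2.8, 3.8]{KP}}]\label{Thm:KP}
Every unital separable exact \Cs-algebra embeds unitally into $\Ot$, and any two such embeddings are approximately unitarily equivalent. If $C$ is unital, separable, simple, and nuclear, then $\Ot\otimes C\cong\Ot$.
\end{Thm}

The Jiang--Su algebra $\JS$ is unital, separable, simple, nuclear, and infinite dimensional, and it has a faithful tracial state. It is isomorphic to its finite and countable tensor powers, and all its unital endomorphisms are approximately inner \cite{JS}. A \Cs-algebra $D$ is \emph{$\JS$-stable} if $D\cong D\otimes\JS$. For instance, $\Ot$ is $\JS$-stable.

Let $D$ be separable and $\JS$-stable. Writing $D=D_0\otimes\JS$ and using an isomorphism $\JS\otimes\JS\cong\JS$, we obtain an isomorphism $\Theta\colon D\otimes\JS\to D$ for which $y\mapsto\Theta(y\otimes1)$ is approximately inner. If $D$ is also prime, then it is antiliminal. Indeed, the tensor product of faithful irreducible representations of $D$ and $\JS$ is faithful and irreducible. Its image contains no nonzero compact operator, because the slices of such an operator would be compact elements of $\JS$.

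\section{Proof of Theorem \ref{Thmint:Main}}\label{Sec:proof}
We first approximate a projection on $H$ from inside $D$ without enlarging finitely many commutators.

\begin{Lem}\label{Lem:lift}
Assume $(\ast)$. Let $F\subset D$ be finite, let $\delta>0$, and let $q\in\mathbb{B}(H)$ be a projection with $\|[q,y]\|\leq\delta$ for $y\in F$. Then $q$ is the strong limit of a net of self-adjoint contractions $k_\nu\in D$ with $\|[k_\nu,y]\|\leq\delta$ for $y\in F$. Consequently, the unitaries $e^{i\pi k_\nu}$ converge $\ast$-strongly to $1-2q$ and satisfy $\|[e^{i\pi k_\nu},y]\|\leq\pi\delta$ for $y\in F$.
\end{Lem}
\begin{proof}
We may assume $F=F^\ast$. Equip $D$ with the equivalent norm
\[|k|:=\max\bigl(\{\|k\|\}\cup\{\delta^{-1}\|[k,y]\|:y\in F\}\bigr).\]
The map $k\mapsto(k,(\delta^{-1}[k,y])_{y\in F})$ embeds $(D,|\cdot|)$ isometrically into a finite $\ell^\infty$-sum of copies of $D$. Taking the second adjoint, we see that the bidual norm of $|\cdot|$ on $D^{\ast\ast}$ is given by the same formula.

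By irreducibility, $\mathbb{B}(H)$ is a direct summand of $D^{\ast\ast}$. As an element of this summand, $q$ satisfies $|q|\leq1$. By Goldstine's theorem, $q$ is a weak$^\ast$ limit of elements $k\in D$ with $|k|\leq1$. Passing to real parts, we may take them self-adjoint. Since a convex subset of $\mathbb{B}(H)$ has the same weak and strong operator closures, the first claim follows. The second follows from the strong continuity of functional calculus on bounded sets and the inequality $\|[e^{ih},y]\|\leq\|[h,y]\|$ for self-adjoint $h$.
\end{proof}

\begin{Lem}\label{Lem:sep}
Assume $(\ast)$. Let $A\subset D$ be a \Cs-subalgebra, let $x\in D\setminus A$, let $F\subset A$ be finite, and let $\delta>0$. Then there are a unital representation $\rho\colon D\to\mathbb{B}(K)$, a projection $p\in\rho(A)'$, unit vectors $\xi\in pK$ and $\eta\in(1-p)K$, and an identification $H=K\otimes\ell^2(\mathbb{N}_0)$ with the following properties.
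\begin{enumerate}[\upshape (a)]
\item $\langle\rho(x)\xi,\eta\rangle=\dist(x,A)$.
\item The operator $\Delta(y):=y-\rho(y)\otimes1$ is compact for all $y\in D$, and $\|\Delta(y)\|<\delta/2$ for $y\in F\cup\{x\}$.
\end{enumerate}
In particular, the projection $P:=p\otimes1$ satisfies
\begin{equation}\label{eq:P}
\|[P,a]\|<\delta\quad(a\in F),\qquad\|[P,x]\|>\dist(x,A)-\delta.
\end{equation}
\end{Lem}
\begin{proof}
Take a functional $f\in D^\ast$ of norm one with $f|_A=0$ and $f(x)=\dist(x,A)$. By the polar decomposition, $f=\langle\rho(\cdot)\xi,\eta\rangle$ for a unital representation $\rho$ on a separable space $K$ and unit vectors $\xi,\eta$. Adding a direct summand, we may assume that $\rho$ is faithful. Let $p$ be the projection onto the closure of $\rho(A)\xi$. Then $p\in\rho(A)'$, $p\xi=\xi$, and $p\eta=0$. Theorem \ref{Thm:Vo}, applied to $\rho\otimes1$, gives (b). Finally, \eqref{eq:P} follows from (b) and the equality $\langle[\rho(x),p]\xi,\eta\rangle=\dist(x,A)$.
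\end{proof}

The next proposition is the main step. It removes one element from the ambient algebra while almost fixing a finite part of $A$.

\begin{Prop}\label{Prop:step}
Assume $(\ast)$. Let $A\subset D$ be a \Cs-subalgebra, let $x\in D$, let $F\subset A$ be finite, and let $\epsilon>0$. Then there is an approximately inner endomorphism $\tau$ of $D$ such that
\[\|\tau(a)-a\|<\epsilon\quad(a\in F),\qquad\dist(x,\tau(D))\geq\dist(x,A)-\epsilon.\]
\end{Prop}
\begin{proof}
We may assume $x\notin A$. Fix $\delta>0$ and take the data of Lemma \ref{Lem:sep}. Choose finite sets $F=G_0\subset G_1\subset\cdots$ with dense union in $D$. Let $\Pi_n$ be the projection onto $K\otimes\ell^2(\{n,n+1,\ldots\})$. By (b), there are integers $0=n(0)<n(1)<\cdots$ with
\[\|\Pi_{n(j)}\Delta(y)\|+\|\Delta(y)\Pi_{n(j)}\|<2^{-j}\delta\qquad(y\in G_j,\ j\geq0).\]
Let $r_j$ be the projection of $\ell^2(\mathbb{N}_0)$ onto $\mathbb{C}(\mathbf{e}_{n(j)}-\mathbf{e}_{n(j+1)})$, and put
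\[q_0:=(1-p)\otimes r_0,\qquad q_j:=1\otimes r_j\quad(j\geq1).\]
Then $q_j\leq\Pi_{n(j)}$, and $q_j$ commutes with $\rho(y)\otimes1$ for $y\in G_j$. Hence $\|[q_j,y]\|<2^{-j}\delta$ for $y\in G_j$. The unit vectors $\xi_0:=\xi\otimes\mathbf{e}_0$ and $\eta_j:=\eta\otimes\mathbf{e}_{n(j)}$ satisfy
\[(1-2q_j)\xi_0=\xi_0,\qquad(1-2q_j)\eta_{j+1}=\eta_j\qquad(j\geq0).\]
By Lemma \ref{Lem:lift}, there are unitaries $u_j\in D$ with $\|[u_j,y]\|\leq2^{-j}\pi\delta$ for $y\in G_j$ and
\[\|u_j\xi_0-\xi_0\|<2^{-j}\delta,\qquad\|u_j\eta_{j+1}-\eta_j\|<2^{-j}\delta.\]

Put $v_j:=u_0u_1\cdots u_j$. The commutator estimates show that $\Ad v_j$ converges pointwise to an endomorphism $\tau$, and that $\|\tau(a)-a\|\leq2\pi\delta$ for $a\in F$. The other two estimates show that the limits
\[\xi_\infty:=\lim_jv_j\xi_0,\qquad\eta_\infty:=\lim_jv_j\eta_{j+1}\]
exist in norm and lie within $2\delta$ of $\xi_0$ and $\eta_0$ respectively. Since $(\eta_j)_j$ is weakly null, for every $y\in D$ we have
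\[\langle\tau(y)\xi_\infty,\eta_\infty\rangle=\lim_j\langle v_jyv_j^\ast v_j\xi_0,v_j\eta_{j+1}\rangle=\lim_j\langle y\xi_0,\eta_{j+1}\rangle=0.\]
Therefore
\[\dist(x,\tau(D))\geq|\langle x\xi_\infty,\eta_\infty\rangle|\geq|\langle x\xi_0,\eta_0\rangle|-4\delta\|x\|\geq\dist(x,A)-\delta/2-4\delta\|x\|.\]
A sufficiently small $\delta$ gives the claim.
\end{proof}

The following lemma turns such steps into an exact description of the intersection. It will also be used in the next two sections.

\begin{Lem}\label{Lem:limit}
Let $A$ be a separable \Cs-algebra and let $c>0$. Consider a recursive construction of separable \Cs-algebras $B_1\supset B_2\supset\cdots$ and embeddings $\iota_n\colon A\to B_n$. Assume that, once the first $n$ terms are fixed, for any $x\in B_n$, any finite set $F\subset A$, and any $\epsilon>0$, the next term can be chosen to satisfy
\begin{gather*}
\|\iota_{n+1}(a)-\iota_n(a)\|<\epsilon\quad(a\in F),\\
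\dist(x,B_{n+1})\geq c\dist(x,\iota_n(A))-\epsilon.
\end{gather*}
Then the construction can be carried out so that $(\iota_n)_n$ converges pointwise to an embedding $\iota$ with $\iota(A)=\bigcap_nB_n$.
\end{Lem}
\begin{proof}
Take a dense sequence $(a_n)_n$ in $A$, and a dense sequence $(y_n)_n$ in $B_1$ in which every term is repeated infinitely often. At the $n$th step, choose $x_n\in B_n$ and $b_n\in A$ with
\[\|x_n-y_n\|<\dist(y_n,B_n)+2^{-n},\qquad\|x_n-\iota_n(b_n)\|<\dist(x_n,\iota_n(A))+2^{-n}.\]
Apply the assumption to $x_n$, $F=\{a_1,b_1,\ldots,a_n,b_n\}$, and $\epsilon=2^{-n}$. Then $(\iota_n)_n$ converges pointwise to an isometric $\ast$-homomorphism $\iota$. Its image lies in every $B_n$, and $\|\iota(b_n)-\iota_n(b_n)\|\leq2^{1-n}$.

Let $y\in\bigcap_nB_n$, and pass to a subsequence of indices along which $y_n\to y$. Along it, $\dist(y_n,B_n)\to0$ and hence $x_n\to y$. It follows that $\dist(x_n,B_{n+1})\to0$, so $\dist(x_n,\iota_n(A))\to0$. Thus $\iota(b_n)\to y$, which proves $y\in\iota(A)$.
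\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:Main}]
(1)$\Rightarrow$(2): First let $D$ be unital, so that we may assume $(\ast)$. We construct $\sigma_n$ recursively from $\sigma_1=\id$, and put $B_n:=\sigma_n(D)$ and $\iota_n:=\sigma_n|_A$. Given $x\in B_n$, $F$, and $\epsilon$, apply Proposition \ref{Prop:step} to $\sigma_n^{-1}(x)$ and set $\sigma_{n+1}:=\sigma_n\circ\tau$. As $\sigma_n$ is isometric, the assumption of Lemma \ref{Lem:limit} holds with $c=1$. This proves (2).

When $D$ is non-unital, apply this to $A+\mathbb{C}1\subset D+\mathbb{C}1$. The resulting endomorphisms restrict to approximately inner endomorphisms of $D$. We have $\sigma_n(D+\mathbb{C}1)\cap D=\sigma_n(D)$ and $\iota(A+\mathbb{C}1)\cap D=\iota(A)$, and (2) follows.

(2)$\Rightarrow$(1): Let $A$, $\sigma_n$, $\iota$ be as in (2). We observe that an element $y\in D$ must belong to $A$ if $(\sigma_n(y))_n$ has a convergent subsequence. Indeed, the limit lies in $\bigcap_n\sigma_n(D)$, so it equals $\iota(a)$ for some $a\in A$. Then $\|y-a\|=\|\sigma_n(y)-\sigma_n(a)\|$ tends to $0$ along the subsequence. In the two choices of $A$ below, we add the unit to the generators if $D$ has one.

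Suppose that $D$ has nonzero ideals $I,J$ with $IJ=0$. Take positive elements $a\in I$, $b\in J$ of norm one, and let $A$ be generated by $a+b$. The commutative algebra generated by $a$ and $b$ has characters sending $(a,b)$ to $(1,0)$ and to $(0,1)$. They agree on $A$, so $a\notin A$. On the other hand, since the $\sigma_n$ preserve $I$ and $J$,
\[\|\sigma_n(a)-\sigma_m(a)\|\leq\|\sigma_n(a+b)-\sigma_m(a+b)\|.\]
Thus $(\sigma_n(a))_n$ converges, a contradiction. Hence $D$ is prime.

Suppose that $D$ is not antiliminal. Then $\mathbb{K}(H)\subset D\subset\mathbb{B}(H)$ for some $H$ with $\dim H\geq2$. Take $v\in\mathbb{K}(H)$ such that $p:=v^\ast v$ and $q:=vv^\ast$ are orthogonal rank one projections. Let $A$ be generated by $p$ and $q$, so that $v\notin A$. The projections $\iota(p)$ and $\iota(q)$ have rank one, being norm limits of rank one projections. The distance from $\sigma_n(v)=\sigma_n(q)\sigma_n(v)\sigma_n(p)$ to the one dimensional space $\iota(q)\mathbb{B}(H)\iota(p)$ tends to $0$. So $(\sigma_n(v))_n$ has a convergent subsequence, again a contradiction.
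\end{proof}

\begin{proof}[Proof of Corollary \ref{Corint:AF}]
(1): Let $A$ be contained in an AF-algebra $B$, and represent $B$ faithfully on a separable Hilbert space $H$. Extensions of AF-algebras are AF \cite[Theorem III.6.3]{Dav}. Hence
\[D:=(B+\mathbb{K}(H))\otimes\mathbb{M}_{2^\infty}\otimes\mathbb{K}(\ell^2(\mathbb{N}_0))\]
is a non-unital prime antiliminal AF-algebra containing a copy of $A$, and Theorem \ref{Thmint:Main} applies. The converse is clear.

(2): A countable group $\Gamma$ is amenable if and only if $\rg(\Gamma)$ embeds unitally into the universal UHF-algebra \cite[Theorem B]{Sch}. Now apply Theorem \ref{Thmint:Main}.
\end{proof}

\section{Twists of a prescribed sequence}\label{Sec:twist}
In this section we prove Theorem \ref{Thmint:Twist}. We need an analogue of Proposition \ref{Prop:step} in which the smaller algebra is a unitary conjugate of a given one.

\begin{Prop}\label{Prop:twist}
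Let $A\subset C\subsetneq B$ be unital inclusions of separable \Cs-algebras, where $C$ is simple and infinite dimensional. Let $x\in B$, let $F\subset A$ be finite, and let $\epsilon>0$. Then there is a unitary $u\in B$ such that
\[\|[u,a]\|<\epsilon\quad(a\in F),\qquad\dist(u^\ast xu,C)\geq\tfrac1{40}\dist(x,A)-\epsilon.\]
\end{Prop}
\begin{proof}
Take a pure state $\varphi$ on $C$. Regard $C$ as acting on its GNS space $H$, with cyclic unit vector $\zeta$. Then $C$ satisfies $(\ast)$, and $H=C\zeta$ by Kadison's transitivity theorem. Fix a free ultrafilter $\omega$ on the positive integers and consider the norm ultrapowers $C^\omega\subset B^\omega$.

\smallskip
\emph{Step 1: an element far from $C$ and concentrated at $\varphi$.}
Take $(e_n)_n$ as in Theorem \ref{Thm:AAP}. Put $g_n:=(e_n-1+1/n)_+\neq0$, and let $X_n$ be the closure of $g_nBg_n$. Since $C$ is simple and unital, $1$ lies in the linear span of $Cg_nC$. Hence $B$ is spanned by $CX_nC$, and so $X_n\not\subset C$. By Riesz's lemma, applied to the self-adjoint parts of $X_n\cap C\subsetneq X_n$, there is a self-adjoint contraction $t_n\in X_n$ with $\dist(t_n,X_n\cap C)\geq1/2$. We have $g_n^{1/m}t_ng_n^{1/m}\to t_n$ as $m\to\infty$, and $g_n^{1/m}Cg_n^{1/m}\subset X_n\cap C$. Therefore $\dist(t_n,C)\geq1/2$. Also $\|e_nt_n-t_n\|\leq1/n$.

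The elements $e:=(e_n)_n\in C^\omega$ and $t:=(t_n)_n\in B^\omega$ thus satisfy
\[et=te=t,\qquad eye=\varphi(y)e^2\quad(y\in C),\qquad\dist(t,C^\omega)\geq1/2.\]

\emph{Step 2: transporting finite rank operators.}
For $a,b\in C$, let $\theta_{a,b}$ be the operator $\langle\,\cdot\,,b\zeta\rangle a\zeta$ on $H$. If $a\zeta=0$, then $(at)^\ast(at)=\varphi(a^\ast a)t^2=0$. Hence the formula
\[\Phi(\theta_{a,b}):=atb^\ast\]
defines a linear map $\Phi$ from the finite rank operators on $H$ into $B^\omega$. It preserves adjoints and is a $C$-bimodule map. We claim that
\begin{equation}\label{eq:Phi}
\tfrac12\|T\|\leq\dist(\Phi(T),C^\omega)\leq\|\Phi(T)\|\leq\|T\|.
\end{equation}
Write $T=\sum_{j,l=1}^mT_{jl}\theta_{a_j,a_l}$, where $a_1\zeta,\ldots,a_m\zeta$ are orthonormal. The row $R:=(a_1e,\ldots,a_me)$ over $C^\omega$ satisfies $R^\ast R=1_m\otimes e^2$, so it is a contraction. For the matrix $\widehat T:=(T_{jl}t)_{j,l}$, we have
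\[\Phi(T)=R\widehat TR^\ast,\qquad R^\ast\Phi(T)R=\widehat T.\]
The first equality gives the upper bound. The second gives $\dist(\Phi(T),C^\omega)\geq\dist(\widehat T,\mathbb{M}_m(C^\omega))$. Compressing by scalar unit vectors, we see that this is at least $\|T\|\dist(t,C^\omega)$. This proves \eqref{eq:Phi}.

\smallskip
\emph{Step 3: the case $x\in C$.}
We prove the statement with $1/16$ in place of $1/40$. We may assume $x\notin A$. Take the projection $P$ of Lemma \ref{Lem:sep} for $A\subset C$ and $\delta=\epsilon$. Let $(f_\nu)_\nu$ be an approximate unit of $\mathbb{K}(H)$ which consists of finite rank positive contractions and is quasi-central for $C$ \cite[Theorem 1.2.1]{BO}. For $y\in C$, we have $\|[f_\nu Pf_\nu,y]\|\to\|[P,y]\|$. By \eqref{eq:P}, there is therefore a finite rank self-adjoint contraction $h$ with
\[\|[h,a]\|<\epsilon\quad(a\in F),\qquad\|[h,x]\|>\dist(x,A)-\epsilon.\]
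Put $k:=\Phi(h)$, $w:=e^{ik/4}$, and $T:=[h,x]$. Then $k$ is a self-adjoint contraction, $[k,x]=\Phi(T)$, and $\|[w,a]\|\leq\|\Phi([h,a])\|<\epsilon$ for $a\in F$. The second derivative of $s\mapsto e^{-isk}xe^{isk}$ has norm $\|[k,[k,x]]\|\leq2\|T\|$. Taylor's formula gives
\[\bigl\|w^\ast xw-x+\tfrac i4\Phi(T)\bigr\|\leq\tfrac1{16}\|T\|.\]
Since $x\in C$, it follows from \eqref{eq:Phi} that
\[\dist(w^\ast xw,C^\omega)\geq\tfrac18\|T\|-\tfrac1{16}\|T\|>\tfrac1{16}\dist(x,A)-\epsilon.\]
Represent $w$ by a sequence of unitaries of $B$. A suitable term of it is the desired $u$.

\smallskip
\emph{Step 4: the general case.}
Put $d:=\dist(x,A)$. If $\dist(x,C)\geq d/40$, take $u=1$. Otherwise choose $x'\in C$ with $\|x-x'\|<d/40$ and apply Step 3 to $x'$. The resulting unitary satisfies
\[\dist(u^\ast xu,C)\geq\frac1{16}\cdot\frac{39d}{40}-\epsilon-\frac d{40}\geq\frac d{40}-\epsilon.\qedhere\]
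\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:Twist}]
(1)$\Rightarrow$(2): If $A=\bigcap_nv_nC_nv_n^\ast$, put $\kappa_n:=\Ad v_n^\ast|_A$. Then $\kappa_{n+1}=\Ad u_n^\ast\circ\kappa_n$.

(2)$\Rightarrow$(1): Note that $A$ is separable and that every $C_n$ is infinite dimensional. We construct $v_n$ recursively from $v_1=1$, and put
\[B_n:=v_nC_nv_n^\ast,\qquad\iota_n:=\Ad v_n\circ\kappa_{n+1}.\]
Let $x\in B_n$, $F$, and $\epsilon$ be given. Apply Proposition \ref{Prop:twist} to $\kappa_{n+1}(A)\subset C_{n+1}\subsetneq C_n$ and the element $v_n^\ast xv_n$. We obtain a unitary $u\in C_n$ with $\|[u,\kappa_{n+1}(a)]\|<\epsilon/2$ for $a\in F$ and
\[\dist(x,v_nuC_{n+1}u^\ast v_n^\ast)\geq\tfrac1{40}\dist(x,\iota_n(A))-\epsilon.\]
Choose a unitary $w\in C_{n+1}$ with $\|w\kappa_{n+2}(a)w^\ast-\kappa_{n+1}(a)\|<\epsilon/2$ for $a\in F$, and put $v_{n+1}:=v_nuw$. Then $B_{n+1}=v_nuC_{n+1}u^\ast v_n^\ast$ and $\|\iota_{n+1}(a)-\iota_n(a)\|<\epsilon$ for $a\in F$. Lemma \ref{Lem:limit} with $c=1/40$ gives (1).

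When all $C_n$ are isomorphic to $\Ot$, Theorem \ref{Thm:KP} shows that (2) holds for every unital separable exact $A$. Conversely, subalgebras of $\Ot$ are separable and exact.
\end{proof}

\section{The $\JS$-stable case}\label{Sec:Z}
In this section we prove Theorem \ref{Thmint:Z}. To treat its two statements together, let $S$ be either the monoid $\mathbb{N}_0$ or a countably infinite group. We write its operation multiplicatively in formulas covering both cases. For an action $\gamma$ of $S$ by endomorphisms of a \Cs-algebra $B$, put
\[\mathcal{T}(\gamma):=\begin{cases}\bigcap_{s\in S}\gamma_s(B)&\text{if }S=\mathbb{N}_0,\\ B^\gamma&\text{if $S$ is a group.}\end{cases}\]
In both cases $B^\gamma\subset\mathcal{T}(\gamma)$.

Let $Q:=\bigotimes_{r\in S}\JS$, and let $\beta_s$ be the endomorphism which moves the $r$th tensor factor to the $sr$th. For a set $I$ of positive integers, put $Q_I:=\bigotimes_{m\in I}Q$. We also write $\beta$ for the diagonal action on $Q_I$. Intervals below are intervals of integers.

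\begin{Lem}\label{Lem:inv}
For any finite set $S_0\subset S$ and $\epsilon>0$, there is a positive contraction $t\in Q$ whose spectrum contains $0$ and $1$, such that $\|\beta_s(t)-t\|<\epsilon$ for $s\in S_0$.
\end{Lem}
\begin{proof}
For $f\colon S\to[0,1]$, define $sf$ by $(sf)(sr):=f(r)$ on $sS$ and by $0$ elsewhere. There is a finitely supported $f$ with maximum $1$ and $\|sf-f\|_\infty<\epsilon$ for $s\in S_0$. Indeed, for large $N$, take $f(r):=(1-|r-N|/N)_+$ when $S=\mathbb{N}_0$. When $S$ is a group, take $f(r):=(1-|r|/N)_+$, where $|r|$ is the word length with respect to $S_0\cup S_0^{-1}$, understood to be infinite outside the subgroup generated by $S_0$.

Take a positive contraction $z\in\JS$ with $0$ and $1$ in its spectrum, and let $z_r$ be its copy in the $r$th factor. In the commutative algebra generated by the $z_r$, put $t:=\max_rf(r)z_r$. The spectrum of $t$ contains $0$ and $1$. Since $\beta_s(t)=\max_r(sf)(r)z_r$, we have $\|\beta_s(t)-t\|\leq\|sf-f\|_\infty$.
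\end{proof}

\begin{Lem}\label{Lem:mix}
For any action $\gamma'$ of $S$ by endomorphisms of a \Cs-algebra $C$, the action $\beta\otimes\gamma'$ on $Q_I\otimes C$ satisfies $\mathcal{T}(\beta\otimes\gamma')\subset1\otimes C$.
\end{Lem}
\begin{proof}
For a finite set $L\subset S$, let $E_L$ be the conditional expectation on $Q_I\otimes C$ which applies the trace to the copies of $\JS$ indexed by $I\times(S\setminus L)$. Let $y\in\mathcal{T}(\beta\otimes\gamma')$ and $\epsilon>0$. Choose $L$ with $\|y-E_L(y)\|<\epsilon$. There is $y'$ with $\|y-y'\|<\epsilon$ and $E_L(y')\in1\otimes C$. When $S=\mathbb{N}_0$, take $y'=y$, which lies in the range of $\beta_s\otimes\gamma'_s$ for $s>\max L$. When $S$ is a group, take $y'=(\beta_s\otimes\gamma'_s)(E_L(y))$ with $sL\cap L=\emptyset$. Now $\|y-E_L(y')\|<2\epsilon$, and the claim follows.
\end{proof}

\begin{Prop}\label{Prop:cocycle}
Assume $(\ast)$ and let $A\subset D$ be a \Cs-subalgebra. Put $B:=D\otimes Q_{[1,\infty)}$, and extend $\beta$ to $B$ by letting it act trivially on $D$. Then there are unitaries $c_s,V_n\in B$ with the following properties.
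\begin{enumerate}[\upshape (1)]
\item $c_{sr}=c_s\beta_s(c_r)$ for $s,r\in S$, so that $\gamma_s:=\Ad c_s\circ\beta_s$ is an action of $S$.
\item The maps $\Ad V_n|_A$ converge pointwise to an embedding $\iota\colon A\to B$.
\item $B^\gamma=\mathcal{T}(\gamma)=\iota(A)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Take finite sets $S_1\subset S_2\subset\cdots$ with union $S$. We construct integers $0=m_1<m_2<\cdots$ and unitaries $W_n\in D\otimes Q_{\{m_{n+1}\}}$ with
\begin{equation}\label{eq:W}
\|\beta_s(W_n)-W_n\|<2^{-n}\qquad(s\in S_n).
\end{equation}
Put $V_1:=1$, $V_{n+1}:=V_nW_n$, and
\[B_n:=V_n(D\otimes Q_{(m_n,\infty)})V_n^\ast,\qquad\iota_n:=\Ad V_n|_A.\]
Note that $B_{n+1}\subset B_n$. We verify the assumption of Lemma \ref{Lem:limit} with $c=1/3$.

Let $x\in B_n$, $F$, and $\epsilon$ be given, and put $\delta:=\epsilon/4$. Choose $m>m_n$ and $y\in D\otimes Q_{(m_n,m)}$ with $\|V_n^\ast xV_n-y\|<\delta$. Let
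\[E\colon D\otimes Q_{(m_n,\infty)}\to D\otimes Q_{[m,\infty)}\]
be the conditional expectation given by the trace, and put $y_0:=E(y)\in D$. There is a self-adjoint contraction $k\in D$ with
\[\|[k,a]\|\leq\delta\quad(a\in F),\qquad\|e^{-i\pi k}y_0e^{i\pi k}-y_0\|\geq2\dist(y_0,A)-2\delta.\]
Indeed, take $k=0$ if $y_0\in A$. Otherwise, the projection $P$ of Lemma \ref{Lem:sep} for $y_0$ satisfies
\[\|(1-2P)y_0(1-2P)-y_0\|=2\|[P,y_0]\|>2\dist(y_0,A)-2\delta,\]
and we use Lemma \ref{Lem:lift} and the strong lower semicontinuity of the norm.

By Lemma \ref{Lem:inv}, take a positive contraction $t\in Q_{\{m\}}$, with $0$ and $1$ in its spectrum, such that $\pi\|\beta_s(t)-t\|<2^{-n}$ for $s\in S_n$. Put $m_{n+1}:=m$ and $W=W_n:=\exp(i\pi k\otimes t)$. Then \eqref{eq:W} holds, and $\|\iota_{n+1}(a)-\iota_n(a)\|\leq\pi\delta<\epsilon$ for $a\in F$.

Put $C:=D\otimes Q_{(m,\infty)}$ and $d:=\dist(W^\ast yW,C)$. Since $E$ fixes $C$ and $E(W^\ast yW)=W^\ast y_0W$, we have
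\[\dist(W^\ast y_0W,C)\leq d,\qquad\|y-y_0\|=\|(\id-E)(W^\ast yW)\|\leq2d.\]
Extend the evaluations at $0$ and $1$ on ${\rm C}^\ast(1,t)$ to states on $Q_{\{m\}}$. The associated slice maps $D\otimes Q_{[m,\infty)}\to C$ fix $C$, and they send $W^\ast y_0W$ to $y_0$ and $e^{-i\pi k}y_0e^{i\pi k}$ respectively. Hence
\[\dist(y_0,A)-\delta\leq\dist(W^\ast y_0W,C)\leq d.\]
Combining these estimates, we obtain
\[\dist(x,\iota_n(A))\leq\delta+\|y-y_0\|+\dist(y_0,A)\leq3d+2\delta\leq3\dist(x,B_{n+1})+5\delta.\]
Thus Lemma \ref{Lem:limit} applies. It yields (2) together with $\iota(A)=\bigcap_nB_n$.

By \eqref{eq:W}, the norm limit $c_s:=\lim_nV_n\beta_s(V_n)^\ast$ exists for each $s\in S$, and (1) holds. The maps $\Ad V_n\circ\beta_s\circ\Ad V_n^\ast$ converge in norm to $\gamma_s$, and the $n$th one fixes $\iota_n(A)$ pointwise. Hence $\iota(A)\subset B^\gamma$.

It remains to show that $\mathcal{T}(\gamma)\subset B_n$ for each $n$. We have $\Ad V_n^\ast\circ\gamma_s\circ\Ad V_n=\Ad c'_s\circ\beta_s$, where
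\[c'_s:=V_n^\ast c_s\beta_s(V_n)=\lim_{l\to\infty}(W_n\cdots W_l)\beta_s(W_n\cdots W_l)^\ast\in D\otimes Q_{(m_n,\infty)}.\]
So this action has the form $\beta\otimes\gamma'$ with respect to the decomposition $B=Q_{[1,m_n]}\otimes(D\otimes Q_{(m_n,\infty)})$. Lemma \ref{Lem:mix} gives $V_n^\ast\mathcal{T}(\gamma)V_n\subset D\otimes Q_{(m_n,\infty)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:Z}]
We apply Proposition \ref{Prop:cocycle} to $A\subset D$ if $D$ is unital, and to $A+\mathbb{C}1\subset D+\mathbb{C}1$ otherwise. In either case, restrict $\gamma$ to $J:=D\otimes Q_{[1,\infty)}$. In the non-unital case, $J$ is an invariant ideal of $B$ and $J\cap\iota(A+\mathbb{C}1)=\iota(A)$. So in both cases
\[J^\gamma=\mathcal{T}(\gamma|_J)=\iota(A).\]
Since $Q_{[1,\infty)}\cong\JS$, there is an isomorphism $\Theta\colon J\to D$ for which $y\mapsto\Theta(y\otimes1)$ is approximately inner. Then $\Theta\circ\iota|_A$ is approximately unitarily equivalent to the inclusion. It is therefore enough to prove the remaining assertions on $J$.

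(1): Take $S=\mathbb{N}_0$ and $\sigma:=\gamma_1=\Ad c_1\circ\beta_1$. It is approximately inner because every unital endomorphism of $\JS$ is. Applying the trace to the copies of $\JS$ indexed by $0\in S$ gives a faithful conditional expectation of $J$ onto $\beta_1(J)$. Conjugating by $c_1$, we obtain one onto $\sigma(J)$, and hence one from $\sigma^n(J)$ onto $\sigma^{n+1}(J)$ for each $n$. Their compositions form a compatible family.

(2): Let $S$ be the given group and let $s\in S$ be nontrivial. It suffices to show that $\beta_s$ is not inner on $J$. Suppose $\beta_s=\Ad w$ for a unitary multiplier $w$. Take a nonzero $b\in D$ and a non-scalar $z\in\JS$, and let $z_r$ be the copy of $z$ in the $r$th factor of $Q_{\{1\}}$. As $r\to\infty$ in $S$, the elements $z_r$ asymptotically commute with $wb\in J$. Since $wbw^\ast=b$, the difference
\[bz_{sr}-bz_r=(wb)z_rw^\ast-z_r(wb)w^\ast\]
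tends to $0$. But its norm is the nonzero constant $\|b\|\,\|z\otimes1-1\otimes z\|$, a contradiction.
\end{proof}

\begin{Rem}\label{Rem:sharp}
Theorem \ref{Thmint:Z}(1) fails for the simple algebra $D=\rg(\mathbb{F}_3)$ and its subalgebra $A=\rg(\mathbb{F}_2)$, where $\mathbb{F}_2=\langle a,b\rangle$ is a free factor. The conjugation action of $\mathbb{F}_2$ on $\mathbb{F}_3\setminus\{e\}$ has cyclic stabilizers, so the associated representation has no almost invariant vectors. With $\|\cdot\|_2$ defined by the canonical trace ${\rm tr}$, there is thus $M>0$ such that
\[\|u-{\rm tr}(u)\|_2\leq M\bigl(\|[u,\lambda_a]\|+\|[u,\lambda_b]\|\bigr)\qquad(u\in D).\]
The inequality remains true for $\iota(\lambda_a),\iota(\lambda_b)$ whenever $\iota$ is approximately unitarily equivalent to the inclusion. If $\sigma=\lim_n\Ad u_n$ fixes $\iota(A)$ pointwise, then $\|u_n-{\rm tr}(u_n)\|_2\to0$, which forces $\sigma=\id$. However, $D\not\cong A$ because their $K_1$-groups differ \cite{PV}.

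We do not know whether the weaker conclusion $A\cong\bigcap_n\sigma^n(D)$, with $\sigma$ allowed to move the intersection, holds for all $A\subset D$ as in Theorem \ref{Thmint:Main}.
\end{Rem}

\section{Consequences for exact \Cs-algebras}\label{Sec:app}
\begin{proof}[Proof of Corollary \ref{Corint:exact}]
Each of (2), (3), (4) implies (1), since subalgebras of nuclear \Cs-algebras are exact. Conversely, let $A$ be exact and embed it into $\Ot$ by Theorem \ref{Thm:KP}. Theorem \ref{Thmint:Z} gives a unital endomorphism $\sigma$ of $\Ot$ with $\bigcap_n\sigma^n(\Ot)=\Ot^\sigma\cong A$. This proves (2).

For (3), let $N$ be the nuclear \Cs-algebra of all convergent sequences in $\Ot$, and define
\[\theta(f_1,f_2,\ldots):=(\sigma(f_1),f_1,f_2,\ldots),\qquad\psi(f_1,f_2,\ldots):=(f_2,f_3,\ldots).\]
Then $\psi\circ\theta=\id$, and $\theta^n(N)$ consists of the sequences with $f_j=\sigma(f_{j+1})$ for $j\leq n$. Let $f\in\bigcap_n\theta^n(N)$. Its limit $f_\infty$ is fixed by $\sigma$, so $\|f_j-f_\infty\|=\|f_{j+1}-f_\infty\|$ for all $j$. As these numbers tend to $0$, the sequence $f$ is constant. Hence $\bigcap_n\theta^n(N)\cong\Ot^\sigma\cong A$.

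For (4), apply Proposition \ref{Prop:cocycle} to $D=\Ot$ and the group $S=\mathbb{Z}/2\ast\mathbb{Z}/2$ with generating involutions $s_1,s_2$. Then $B\cong\Ot$, and both $\beta$ and $\gamma$ are outer by the proof of Theorem \ref{Thmint:Z}. Let $C_j$ be the fixed point algebra of $\gamma_{s_j}$. Then $C_1\cap C_2=B^\gamma\cong A$. A cocycle perturbation does not change the crossed product, so
\[B\rtimes_\gamma\langle s_j\rangle\cong\Ot\otimes\bigl(Q_{[1,\infty)}\rtimes_\beta\langle s_j\rangle\bigr).\]
The second factor is unital, separable, and nuclear. It is simple, being the crossed product of a simple algebra by an outer action \cite{Kis1}. Theorem \ref{Thm:KP} gives $B\rtimes_\gamma\langle s_j\rangle\cong\Ot$. Finally, $C_j$ is isomorphic to the corner of this crossed product by the averaging projection of $\langle s_j\rangle$. Every nonzero projection in $\Ot$ is equivalent to $1$ \cite{Cun}, so $C_j\cong\Ot$.
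\end{proof}

\begin{Rem}
For a non-unital separable exact \Cs-algebra, apply Theorem \ref{Thmint:Z} to $D=\Ot\otimes\mathbb{K}(\ell^2(\mathbb{N}_0))$. The proof above then gives (2) with $D$ in place of $\Ot$, and (3) with a non-unital $N$.
\end{Rem}

\end{document}
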